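\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\left|{#1}\right\rangle}
\newcommand{\bra}[1]{\left\langle{#1}\right|}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact noise threshold and round complexity of measurement-based quantum repeaters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much noise a measurement-based quantum repeater can tolerate. Suppose that each particle of the resource states suffers local white noise $1-p$, and that the elementary pairs are Werner states of visibility $w<1$. We show that entanglement can be distributed over arbitrary distances if and only if $wp^2>1/3$. For good elementary pairs this allows up to 42.3\% noise per particle, whereas earlier scalable schemes allow 24\% on a chain and 25.4\% in a two-dimensional network. The threshold is reached with three encoded resource states of distance-independent size, Bell measurements and polynomial overhead. Up to 22.0\% noise we also obtain a deterministic scheme with two rounds of measurements and constant overhead. For noise of $1/3$ or more we prove that no such scheme exists: polynomial overhead then requires a number of rounds logarithmic in the distance, which our first scheme attains.
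\end{abstract}

\maketitle

\section{Introduction}

A quantum repeater \cite{Br98} distributes entanglement over a long channel by alternating entanglement purification and swapping, at a cost polynomial in the distance. Zwerger, D\"ur and Briegel \cite{Zw12} proposed to perform both operations by Bell measurements on entangled resource states that are prepared off-line. They found that one and two purification steps tolerate 3.5\% and 7.1\% local white noise (LWN) per particle. They also identified a trade-off. Merging steps into one resource state raises the threshold, but merging all repeater levels destroys the polynomial scaling.

The same authors later derived the asymptotic threshold $1-3^{-1/4}\approx24\%$ for purification \cite{Zw13} and for repeaters \cite{Zw16}. A two-dimensional repeater based on GHZ states reaches 25.4\% \cite{Wa16}. Constant overhead is possible with hashing, with a quoted threshold of 7\% \cite{Zw18}, or with low-density parity-check codes \cite{Sh25}. These deterministic schemes rely on error correction, for which 13.6\% is reached when channel noise is negligible \cite{Zw16}.

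Here we remove the trade-off between threshold and polynomial scaling. Let $w$ be the visibility of the elementary pairs and $1-p$ the LWN. Two neighboring resource states can be entangled if $wp^2>1/3$ \cite{Zw13}. We show that this condition alone suffices for a repeater of any length with polynomial overhead, and that it is necessary for every protocol. The threshold therefore tends to
\begin{equation}
1-1/\sqrt3\approx42.3\%
\end{equation}
as $w\to1$. The key step is to keep every particle that passes between repeater levels encoded in an error-detecting code. We further achieve constant overhead up to 22.0\% noise. Finally, for $p\le2/3$ we prove that a repeater with $N$ segments and $r\lesssim\log N$ rounds of measurements has overhead $\exp[\Omega(rN^{1/r})]$.

Several ingredients are known. Postselection on error-detecting codes is central to Knill's approach to fault tolerance \cite{Kn05}, and has been applied to gate-based repeaters with encoding \cite{Ji09,Ji20}. Bell measurements on parity codes appear in \cite{Ew16}, and our estimate for them resembles those used in two-way key distillation \cite{Go03}. The adaptive measurement of Sec.~\ref{SecAdaptive} transfers a construction for photon loss \cite{Az15,Hi23} to white noise. Our lower bound builds on the no-cloning argument for channel capacities \cite{Bru98} and the monogamy of squashed entanglement \cite{Ko04}. The related converse bounds that we know of are independent of $N$ for identical segments \cite{Pi19,La21}, or logarithmic in $N$ \cite{Ma26}.

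In Sec.~\ref{SecBackground} we fix the model and collect known facts. We construct two encoded Bell measurements in Sec.~\ref{SecBell} and build repeaters from them in Sec.~\ref{SecRepeater}. Section~\ref{SecLimits} contains the bounds that hold for all protocols. We compare with earlier schemes in Sec.~\ref{SecComparison} and conclude in Sec.~\ref{SecSummary}.

\section{Background}\label{SecBackground}

\subsection{Noise model and protocols}

We write $\D_u\rho=u\rho+(1-u)\mathbb{I}/2$ for white noise on a qubit, and
\begin{equation}
W_u=u\ket{\phi^+}\!\bra{\phi^+}+(1-u)\mathbb{I}/4
\end{equation}
for the Werner state of visibility $u$ and fidelity $(1+3u)/4$. The map $\D_u$ applies a random Pauli error, commutes with single-qubit unitaries and obeys $\D_u\D_{u'}=\D_{uu'}$. It can be moved between the two qubits of a Bell pair or of a Bell measurement \cite{Zw13}. For $u\le1/3$ it has a measure-and-prepare form: measure a random Pauli operator, prepare the eigenstate found, and apply $\D_{3u}$. In this range $W_u$ is separable.

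We consider stations $0,\dots,N$. Neighbors share independent elementary pairs $W_w$ with $0<w<1$. Each station may prepare resource states on any finite number of qubits. As in \cite{Zw12,Zw13}, each of these qubits is subjected to $\D_p$, which represents both preparation and storage errors. The stations can apply single-qubit unitaries, destructive single-qubit measurements and destructive Bell measurements.

A \emph{round} is one layer of measurements on disjoint qubits. Its settings may depend on the outcomes of all earlier rounds at all stations. After $r$ rounds, some unmeasured qubits at stations $0$ and $N$ are declared to be the output. We denote by $n$ the maximal number of elementary pairs used in a segment.

\subsection{Quantum codes}

The parity code $Q(a,b)$ \cite{Sh95} consists of $b$ rows of $a$ qubits and has codewords
\begin{equation}
\ket{\bar z}=2^{-b/2}\left(\ket0^{\otimes a}+(-1)^z\ket1^{\otimes a}\right)^{\otimes b}.
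\end{equation}
Its stabilizer is generated by $ZZ$ on two qubits of a row and $X^{\otimes2a}$ on two rows. The logical $\bar Z$ is $X^{\otimes a}$ on any one row. The logical $\bar X$ is a product of one $Z$ from each row.

We need two standard facts on Calderbank-Shor-Steane (CSS) codes \cite{Ca96}. Let $h$ denote the binary entropy.

(C1) Let $f<1/2$, $h(f)<1/2$ and $\eta>0$. There is a CSS code with one logical qubit for which $\bar Z$ can be read out by measuring $Z$ on all qubits, and $\bar X$ by measuring $X$. Either readout fails with probability at most $\eta$ if the outcomes are flipped independently with probability $f$. To see this, choose nested linear codes $C_2\subset C_1$ of odd length $l$ and dimensions $(l\mp1)/2$ at random. Both $C_1$ and $C_2^\perp$ are then random linear codes whose rate tends to $1/2<1-h(f)$, so both average decoding errors tend to zero.

(C2) For all large $k$ there is a CSS code that encodes $k$ qubits into $2k$ and corrects any $k/30$ errors. This follows because rate $1-2h(\Delta)$ is attainable at relative distance $\Delta$, and $1-2h(0.04)>1/2$.

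\subsection{Squashed entanglement}

Let $I(A{:}B|C)$ be the quantum conditional mutual information. The squashed entanglement $E_{sq}$ of $\rho_{AB}$ is the infimum of $\frac12I(A{:}B|C)$ over all extensions $\rho_{ABC}$. It is convex, superadditive and nonincreasing under local operations \cite{Ch04}. It is also bounded from below in terms of the distance to the separable states \cite{Br11}. Hence $k$ pairs, each of fidelity at least $F>1/2$, have $E_{sq}\ge c_Fk$ with a constant $c_F>0$.

\section{Encoded Bell measurements}\label{SecBell}

Consider two blocks of the same stabilizer code, and mark the second by a prime. Suppose that all their qubits are measured in Pauli or Bell bases, such that $\bar X\bar X'$ and $\bar Z\bar Z'$ are products of measured observables. Restricted to the code space, each measured basis vector is a joint eigenvector of these two operators. Without noise, the measurement thus acts as an ideal Bell measurement on the logical qubits. For a CSS code it suffices to Bell-measure corresponding qubits. This also reveals $SS'$ for each stabilizer generator $S$, and these \emph{checks} all equal $+1$.

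Pauli errors merely flip outcomes. The checks, and any flip of the inferred logical outcome, are therefore determined by the errors on the measured qubits. In particular, they are independent of the logical state and of the errors on all other qubits. A wrong logical outcome is equivalent to a logical Pauli error before an ideal measurement.

If both blocks are at one station, each physical Bell measurement sees the noise $\D_v$ with $v=p^2$. If they are at neighboring stations, one qubit is teleported through an elementary pair, and $v=wp^2$. The teleportation byproduct only relabels outcomes, so both stations can measure in the same round.

\subsection{Heralded measurement}

We first use $Q(a,b)$ and accept only if all checks are satisfied.

\begin{lemma}\label{LemHerald}
Let $v>1/3$ and $\delta>0$. There is a parity code of some length $m=ab$ whose Bell measurement is accepted with probability at least $2^{-m}$ and, given acceptance, is wrong with probability at most $\delta$. The same code works for all larger $v$.
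\end{lemma}

\begin{proof}
At each position there is no flip with probability $(1+3v)/4>1/2$, which gives the bound on acceptance. The $ZZ$ outcome alone, the $XX$ outcome alone, or both are flipped with probability $(1-v)/4$ each. Acceptance requires that each row has either none or all of its $ZZ$ outcomes flipped. It also requires that the parity $\pi$ of the number of $XX$ flips is the same in all rows. Define
\begin{equation}
\alpha=\left(\tfrac{1+v}{2}\right)^a,\quad
\beta=\left(\tfrac{1-v}{2}\right)^a,\quad
\gamma=v^a .
\end{equation}
A row has no $ZZ$ flip and parity $\pi$ with probability $[\alpha+(-1)^\pi\gamma]/2$. It has all $ZZ$ outcomes flipped and parity $\pi$ with probability $\beta/2$.

The value of $\bar Z\bar Z'$ is wrong exactly if $\pi=1$. Given acceptance, this has probability at most
\begin{equation}
\left(\frac{\alpha+\beta-\gamma}{\alpha+\beta+\gamma}\right)^b
\le e^{-2b\gamma/(\alpha+\beta)}\le e^{-b\gamma/\alpha}.
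\end{equation}
Given acceptance and $\pi=0$, each row has its $ZZ$ outcomes flipped with probability at most $\beta/\alpha$. If no row does, $\bar X\bar X'$ is correct. The total error is thus at most
\begin{equation}\label{EqError}
\exp\left[-b\left(\tfrac{2v}{1+v}\right)^a\right]
+b\left(\tfrac{1-v}{1+v}\right)^a ,
\end{equation}
which decreases with $v$. For $b=\lceil a\alpha/\gamma\rceil$ it is bounded by
\begin{equation}
e^{-a}+2a\left(\frac{1-v}{2v}\right)^a .
\end{equation}
Since $v>1/3$, this tends to zero as $a$ grows.
\end{proof}

\subsection{Deterministic measurement}\label{SecAdaptive}

At lower noise, a second round removes the need for postselection.

\begin{lemma}\label{LemDet}
Let $wp^2>1/3$ and $h\big(\frac{1-p}{2}\big)<\frac12$. There is a code with one logical qubit and a two-round Bell measurement between neighboring stations that always returns an outcome and is wrong with probability at most $1/200$.
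\end{lemma}

\begin{proof}
Start from $Q(2,K)$, and call the two qubits of row $i$ the port $P_i$ and the switch $T_i$. Encode each port in the code of Lemma~\ref{LemHerald}, and each switch in the code (C1) with $f=(1-p)/2$.

In the first round, perform the heralded measurement on $P_iP_i'$ for all $i$. Let $i$ be the first accepted index, or $i=1$ if there is none. In the second round, read out $X$ on $T_i$ and $T_i'$, and $Z$ on all other switches. The outcomes determine
\begin{align}
\bar Z\bar Z'&=(X_{P_i}X_{P_i'})\,X_{T_i}X_{T_i'},\\
\bar X\bar X'&=(Z_{P_i}Z_{P_i'})\prod_{j\ne i}Z_{T_j}Z_{T_j'} .
\end{align}
The other ports do not enter. The result is therefore wrong with probability at most
\begin{equation}
\delta+(1-2^{-m})^K+2K\eta .
\end{equation}
Choosing first $\delta$, then $K$ and then $\eta$ makes each term at most $1/600$.
\end{proof}

\section{Quantum repeaters with encoded resource states}\label{SecRepeater}

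\subsection{Nested scheme}

In the scheme of \cite{Zw12}, a pair handed from one level to the next occupies two output qubits and is coupled to two input qubits. Even after perfect purification it enters the next level with visibility $p^4$, which gives the condition $p^4>1/3$. Encoding these qubits replaces their noise by a small logical error. The price is a constant factor in success probability at each level.

\begin{theorem}\label{ThmNested}
Let $wp^2>1/3$ and $\epsilon>0$. There are three stabilizer resource states and a constant $\kappa$, all independent of $N$, with the following property. Using only Bell measurements and Pauli corrections, $\lceil\log_2N\rceil+2$ rounds and $O(N^\kappa)$ qubits per station, one obtains with probability at least $1-\epsilon$ a heralded pair between stations $0$ and $N$ that is within trace distance $\epsilon$ of $W_{p^2}$.
\end{theorem}

Since $p^2>1/3$, this pair is entangled for small $\epsilon$.

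\begin{proof}
Set $\delta=\min\{\epsilon/3,1/200\}$, and take the code of Lemma~\ref{LemHerald} for $v=wp^2$. Up to normalization, the resource states are
\begin{align}
\ket{R_0}&=\ket{\bar0\bar0}+\ket{\bar1\bar1},\nonumber\\
\ket{R_1}&=\sum_{z=0,1}\big(\ket{\bar0\bar0}+(-1)^z\ket{\bar1\bar1}\big)^{\otimes2}\ket{\bar z},\\
\ket{R_2}&=\ket{\bar0}\ket0+\ket{\bar1}\ket1 .\nonumber
\end{align}
They have $2m$, $5m$ and $m+1$ qubits. The first four blocks of $\ket{R_1}$ are inputs and form the code $Q(2,2)$. The fifth is the output.

Call an encoded Bell pair \emph{good} if its logical Pauli frame is wrong with probability at most $\delta$, while its physical qubits carry only their own independent noise $\D_p$. By Sec.~\ref{SecBell}, postselection on other blocks does not alter this noise. We show by induction on the length that a good pair can be delivered with probability at least $1-\delta$.

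For one segment, an attempt consists of a heralded measurement between copies of $\ket{R_0}$ at the two stations. If it is accepted, the two remaining blocks form a good pair.

A longer interval is split into halves, as evenly as possible. An attempt uses four independently produced good pairs on each half. Four heralded measurements at the middle station swap them, and eight more couple their outer blocks to the inputs of one $\ket{R_1}$ at each end. These twelve measurements take one round. At the logical level they realize a Bell measurement in the code $Q(2,2)$ between the two copies of $\ket{R_1}$. The attempt succeeds if all twelve are accepted and the checks of $Q(2,2)$ hold.

Condition on the twelve acceptances. Each of the four positions of $Q(2,2)$ involves two pairs and three measurements. The positions are therefore faulty independently, each with probability at most $5\delta$. Any nontrivial error at a single position violates a check. After a successful attempt, the frame of the output pair is thus wrong with probability at most
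\begin{equation}
\frac{6(5\delta)^2}{(1-5\delta)^4}\le\frac{150\,\delta^2}{0.9}<\delta ,
\end{equation}
so this pair is good.

An attempt succeeds with probability at least
\begin{equation}
(1-\delta)^8\,2^{-12m}\,(1-5\delta)^4\ge2^{-12m-1}.
\end{equation}
At every level, including the lowest, we run $s=\lceil2^{12m+1}\ln(1/\delta)\rceil$ independent attempts in parallel and keep the first success. All fail with probability at most $\delta$, which completes the induction.

Finally we couple both ends of a good pair of length $N$ to copies of $\ket{R_2}$, again with $s$ attempts. Given acceptance, there is no logical error with probability at least $1-3\delta$. In that case the two bare qubits are in the state $W_{p^2}$, after a known Pauli correction.

Each level multiplies the number of elementary pairs per segment by $4s$. Hence
\begin{equation}
n\le ms^2(4s)^{\lceil\log_2N\rceil}=O(N^\kappa)
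\end{equation}
with $\kappa=\log_2(4s)$. The number of resource states at a station decreases geometrically with the level, so they contain $O(n)$ qubits in total.
\end{proof}

One can save rounds by selecting successful attempts only at every $t$-th level. An attempt then combines at most $8^t$ pairs in one round and succeeds with probability $\exp[-O(8^t)]$. The error analysis is unchanged. For $r\ge3$ rounds we take $t=\lceil\lceil\log_2N\rceil/(r-2)\rceil$ and obtain
\begin{equation}\label{EqUpper}
n\le\exp\big[O\big(rN^{3/(r-2)}\big)\big].
\end{equation}

\subsection{Scheme with constant overhead}

Lemma~\ref{LemDet} can be combined with an outer code of constant rate, arranged as in \cite{Zw18,Sh25}.

\begin{theorem}\label{ThmConstant}
Let $wp^2>1/3$ and $h\big(\frac{1-p}{2}\big)<\frac12$; the latter holds for $1-p\le22.0\%$. For all large $k$ and all $N$, a deterministic two-round protocol with $O(k)$ qubits per station produces a state within trace distance $Ne^{-k/2000}$ of $W_{p^2}^{\otimes k}$. The implied constant does not depend on $N$.
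\end{theorem}

\begin{proof}
Encode each of the $2k$ qubits of the code (C2) in the code of Lemma~\ref{LemDet}. This gives blocks of $O(k)$ qubits. Each intermediate station prepares $k$ logical Bell pairs between two such blocks. Each end station prepares $k$ Bell pairs between one block and $k$ bare qubits.

In every segment, apply the measurement of Lemma~\ref{LemDet} at all $2k$ positions. This is a Bell measurement of the outer code, in which each position is wrong independently with probability at most $1/200$. The checks allow us to correct the logical outcome unless more than $k/30$ positions are wrong. By Hoeffding's inequality this has probability at most
\begin{equation}
\exp[-(k/30-k/100)^2/k]\le e^{-k/2000}.
\end{equation}
If no segment fails, all swaps are ideal, and only the noise on the bare qubits remains. A union bound over the $N$ segments completes the proof.
\end{proof}

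For $k\ge2000\ln(N/\epsilon)$ the error is at most $\epsilon$. The number of qubits per station and output pair is then independent of both $N$ and $\epsilon$.

\section{Limits imposed by noise}\label{SecLimits}

We now consider arbitrary protocols, with no restriction on the form or size of the resource states. Let
\begin{equation}
d=\lceil\ln3/\ln(1/w)\rceil ,
\end{equation}
so that $w^d\le1/3$. This is the distance at which plain swapping of elementary pairs fails.

\subsection{Eliminating the elementary pairs}

A \emph{reduced process} starts from shared randomness and independent noisy resource states at the stations. It has no elementary pairs. Each round consists of single-qubit measurements and of two-qubit measurements on qubits fewer than $d$ segments apart. In total, at most $n$ two-qubit measurements extend across any segment.

\begin{lemma}\label{LemReduced}
For $N\ge2d$, any protocol with $r\ge1$ rounds can be simulated, together with its outcomes, by a reduced process with $r$ rounds and the following properties.

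(i) Every measurement involving two stations is a Bell measurement preceded by single-qubit unitaries and an additional $\D_{w^j}$ with $j\ge1$.

(ii) Each output qubit is either prepared at its end from classical data, or obtained by a unitary and white noise from an unmeasured resource qubit fewer than $d$ segments from that end.
\end{lemma}

\begin{proof}
Prepare in advance every resource state that the protocol might request. Join two qubits if they form an elementary pair or have undergone a common Bell measurement. The connected components are paths and loops, which we call wires. The length $j$ of a wire is its number of elementary pairs. An end is \emph{open} if it is an unmeasured qubit of an elementary pair. Measurements that involve no elementary pair are kept as they are.

The outcomes on a wire without resource qubits can be drawn from the shared randomness. Its open ends are left in a known state. For two open ends this is $W_{w^j}$, up to local unitaries.

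A wire from a resource qubit to an open end performs teleportation. Its outcomes are uniformly random, and the open end holds the resource qubit after $\D_{w^j}$ and a known unitary. We again draw the outcomes from the shared randomness, and leave the resource qubit untouched.

A resource qubit on a wire is measured only in the round in which the wire loses its last open end. If the wire has one resource qubit, this amounts to a generalized single-qubit measurement. If it has two, all but one of the new outcomes are teleportation outcomes and can be drawn first. What remains is a Bell measurement on the two resource qubits, preceded by known unitaries and $\D_{w^j}$.

For $j\ge d$ we insert the measure-and-prepare form of $\D_{w^j}$. One qubit is then measured in a random Pauli basis, and the other is Bell-measured with a state of that basis. The latter is a measurement in the same Pauli basis followed by classical processing. Both single-qubit measurements can therefore be done in the same round. The remaining two-qubit measurements have range below $d$, and each uses its own elementary pair in every segment that it crosses.

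Consider finally the wires with $j\ge d$ that are still open after the last round. For those attached to a resource qubit we use the measure-and-prepare form, adding the measurement to the last round. The others leave their open ends in a separable state. All shorter wires leading to an output stay within $d-1$ segments of it, which gives (ii).
\end{proof}

\subsection{Optimality of the threshold}

\begin{theorem}\label{ThmConverse}
Let $N\ge2d$, and condition on any outcomes of any protocol. If $wp^2\le1/3$, the output is separable. For all $w$ and $p$, an output pair has fidelity at most $\max\{1/2,(1+3p^2)/4\}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{LemReduced} and absorb $\D_p$ into the measurements. By (i), each measurement operator involving two stations equals $W_{w^jp^2}$ with $j\ge1$, up to local unitaries. If $wp^2\le1/3$, it is a sum of products of positive operators. For fixed outcomes, the unnormalized final state is then a sum of products over stations of positive operators. By (ii) the output is separable.

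If a qubit of an output pair is prepared from classical data, the pair is separable and has fidelity at most $1/2$. Otherwise its state is $(\D_p\otimes\D_p)\sigma$ for some $\sigma$, with fidelity $\operatorname{tr}(\sigma W_{p^2})\le(1+3p^2)/4$.
\end{proof}

Theorem~\ref{ThmNested} is thus optimal in both threshold and fidelity.

\subsection{Number of rounds}

We next show that the logarithmic depth of the nested scheme cannot be avoided at high noise. Let $\bar E$ be the squashed entanglement of the output, averaged over all outcomes.

\begin{theorem}\label{ThmRounds}
Let $p\le2/3$, and let $\mu\ge r\ge1$ be integers with $N\ge2d\binom\mu r$. Every protocol with $r$ rounds satisfies
\begin{equation}\label{EqRounds}
\bar E\le\frac{n}{2^{\mu-1}}\sum_{l=0}^{r-1}\binom{\mu-1}{l}.
\end{equation}
In particular, for $N\ge2d\cdot11^r$,
\begin{equation}\label{EqLower}
n\ge\bar E\,\exp\left[\frac r{44}\left(\frac N{2d}\right)^{1/r}\right].
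\end{equation}
\end{theorem}

\begin{proof}
We work with reduced processes. Each output of the symmetric universal cloner is given by $\D_{2/3}$ \cite{Bru98}. We can therefore realize $\D_p$ by cloning the qubit and applying $\D_{3p/2}$ to both copies. One copy is the resource qubit. The other, its \emph{twin}, stays at the same station and is never touched. For any record of outcomes, the state is invariant under exchanging an unmeasured qubit with its twin.

Let $M$ be an interval of stations, where an empty interval denotes a cut. Let $L$ and $R$ comprise all unmeasured qubits and all twins to its left and right. Call a set $C$ of twins in $M$ \emph{admissible} if it contains the twin of every unmeasured qubit in $M$. Define
\begin{equation}
\Phi(M)=\mathbb{E}\min_{C\text{ admissible}}I(L{:}R|C),
\end{equation}
where the average is over the shared randomness and the outcomes so far. This quantity has three properties.

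(a) If $M_0\subset M$, then $\Phi(M)\le\Phi(M_0)$. Indeed, extend an admissible $C$ for $M_0$ by all twins $C_L,C_R$ in the added stations, and use $I(L{:}R|C_LCC_R)\le I(LC_L{:}RC_R|C)$.

(b) A measurement entirely on one side of $M$ does not increase $\Phi(M)$. If it turns $L$ into a remainder $\tilde L$ and an outcome $Y$, then $I(\tilde L{:}R|CY)\le I(\tilde LY{:}R|C)\le I(L{:}R|C)$.

(c) Let $M$ consist of an interval $M_1$ followed by an interval $M_2$. Any measurement inside $M_2$ gives
\begin{equation}\label{EqHalf}
\Phi_{\rm after}(M)\le\tfrac12\Phi_{\rm before}(M_1)+\tfrac12\Phi_{\rm before}(M_2).
\end{equation}

To prove (c), fix the earlier record. Let $V$ be the qubits being measured, $V'$ their twins and $Y$ the outcome. Let $C_1$ be optimal for $M_1$. The optimal set for $M_2$ contains $V'$, and we write it as $C_2V'$. Put $C=C_1C_2$. After the measurement, both $C$ and $CV'$ are admissible for $M$. Data processing and the symmetry between $V$ and $V'$ give
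\begin{align}
I(L{:}R|CY)&\le I(L{:}RV|C)=I(L{:}RV'|C)\nonumber\\
&=I(L{:}V'|C)+I(L{:}R|CV'),\\
I(L{:}R|CV'Y)&\le I(L{:}RV|CV').
\end{align}
By the chain rule, the two right-hand sides sum to
\begin{multline}
I(L{:}RVV'|C)+I(L{:}R|CV')\\
\le I(L{:}RVV'C_2|C_1)+I(LC_1{:}R|C_2V').
\end{multline}
The systems $RVV'C_2$ lie to the right of $M_1$, and $LC_1$ to the left of $M_2$. The averages of the last two terms are thus at most $\Phi(M_1)$ and $\Phi(M_2)$. Bounding the minimum by the mean of the two admissible choices proves (\ref{EqHalf}).

Let $\phi_j(\ell)$ be the supremum of $\Phi(M)$ over reduced processes with $j$ rounds and intervals of $\ell$ stations. The initial state is a product, so $\phi_0(\ell)=0$. A measurement across a cut can be performed by sending one qubit, which raises the mutual information by at most two bits. With (b) this gives $\phi_j(0)\le2n$.

Now let $M_1$ have $\ell_1$ stations and $M_2$ have $\ell_2+2d$ stations. The measurements of round $j$ commute, so we may perform those inside $M_2$ last. The state just before them is itself produced by a reduced process with $j$ rounds. Hence $\Phi(M_1)\le\phi_j(\ell_1)$ at that point.

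Let $M_0$ be $M_2$ without $d$ stations at either end. Every measurement done so far in round $j$ involves a qubit outside $M_2$ and has range below $d$. It therefore lies on one side of $M_0$. By (a) and (b), $\Phi(M_2)\le\Phi(M_0)\le\phi_{j-1}(\ell_2)$. Property (c) now yields
\begin{equation}\label{EqRecursion}
\phi_j(\ell_1+\ell_2+2d)\le\tfrac12\phi_j(\ell_1)+\tfrac12\phi_{j-1}(\ell_2).
\end{equation}

To solve this recursion, set $\ell_{i,j}=2d\binom{i+j}{j}-2d$. These lengths vanish for $i=0$ or $j=0$, and obey $\ell_{i,j}=\ell_{i-1,j}+\ell_{i,j-1}+2d$. Let $g_{i,j}$ be the probability that a fair coin shows $i$ heads before $j$ tails. For $i,j\ge1$ we have $g_{0,j}=1$, $g_{i,0}=0$ and $g_{i,j}=(g_{i-1,j}+g_{i,j-1})/2$. Induction on $i+j$ gives
\begin{equation}
\phi_j(\ell_{i,j})\le2n\,g_{i,j}.
\end{equation}

Take $M=\{d,\dots,N-d\}$, which has more than $\ell_{\mu-r,r}$ stations. By Lemma~\ref{LemReduced}(ii), the output arises from $L$ and $R$ by local operations that depend on the record. Monotonicity and convexity of $E_{sq}$ imply $\bar E\le\Phi(M)/2\le n\,g_{\mu-r,r}$. Since $g_{\mu-r,r}$ is the probability of fewer than $r$ tails in $\mu-1$ tosses, this is (\ref{EqRounds}).

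For (\ref{EqLower}), set $x=(r/e)(N/2d)^{1/r}\ge4r$ and $\mu=\lfloor x\rfloor$. Then $\binom\mu r\le(e\mu/r)^r\le N/2d$ and $r-1\le(\mu-1)/4$. Hoeffding's inequality gives $g_{\mu-r,r}\le e^{-(\mu-1)/8}\le e^{-x/16}$, and $16e<44$.
\end{proof}

A protocol that delivers $k$ pairs of fixed fidelity $F>1/2$ with constant probability has $\bar E=\Omega(k)$. Writing $r=\rho\ln(N/2d)$ with small $\rho$, Eq.~(\ref{EqLower}) bounds its overhead $n/k$ from below by a power of $N/2d$ with exponent $\rho e^{1/\rho}/44$. This exponent diverges as $\rho\to0$. For $p\le2/3$ and $wp^2>1/3$, we conclude that $\Theta(\log N)$ rounds are necessary and sufficient for polynomial overhead. For fixed $r\ge3$, Eqs.~(\ref{EqUpper}) and (\ref{EqLower}) show that the optimal overhead is $\exp[N^{\Theta(1/r)}]$.

\section{Comparison of thresholds and overheads}\label{SecComparison}

Table~\ref{Tab} lists the thresholds. Our results do not contradict the optimality of 24\% in \cite{Zw13}. That work requires the bare output pair to be better than an elementary pair, $p^2>w$, in addition to $wp^2>1/3$. Theorem~\ref{ThmNested} shows that a scalable repeater does not need this requirement. Above 24\% noise, the final pair is worse than an elementary pair, but it is entangled and its fidelity does not decay with distance. For example, elementary pairs of fidelity 95\% allow 40.2\% noise.

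\begin{table}[htb]
\caption{Tolerable LWN per particle. The values of this work and that for error correction refer to $w\to1$.}
\label{Tab}
\centering
\begin{tabular}{l l r}
\hline\hline
scheme & overhead & threshold\\
\hline
two purification steps \cite{Zw12} & polynomial & 7.1\%\\
nested, chain \cite{Zw13,Zw16} & polynomial & 24.0\%\\
nested, GHZ network \cite{Wa16} & polynomial & 25.4\%\\
Theorem~\ref{ThmNested} (optimal) & polynomial & 42.3\%\\
\hline
hashing \cite{Zw18} & constant & 7\%\\
error correction \cite{Zw16} & polylogarithmic & 13.6\%\\
Theorem~\ref{ThmConstant} & constant & 22.0\%\\
\hline\hline
\end{tabular}
\end{table}

Schemes that directly correct the noise $\D_{wp^2}$ in each segment need $wp^2>2/3$, by the no-cloning argument \cite{Bru98}. No choice of code takes them beyond 18.4\%. Theorem~\ref{ThmConstant} passes this value because its second round uses two-way communication between neighbors.

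Theorem~\ref{ThmNested} also covers imperfect Bell measurements. If $\D_q$ acts on both measured qubits, the proof applies with $v=wp^2q^4>1/3$. Heralded losses or measurement failures that occur independently, with a state-independent probability below one, only increase $s$.

These statements concern thresholds and scaling. We have not optimized the constants, and both $m$ and $\kappa$ are large and diverge at the threshold. As in the earlier work, the noise per particle is assumed not to depend on the size of the resource state or on the storage time. The percentages therefore cannot be compared with gate error thresholds.

\section{Summary and Conclusions}\label{SecSummary}

We have shown that $wp^2>1/3$ is the exact condition for measurement-based quantum repeaters under local white noise. Encoded resource states reach it with polynomial overhead and optimal fidelity, and allow up to 42.3\% noise per particle. Up to 22.0\%, two rounds and constant overhead suffice. For noise of $1/3$ or more, any repeater with polynomial overhead needs logarithmically many rounds, whatever resource states it uses.

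Two questions remain open. We have located the largest noise that allows constant overhead with a bounded number of rounds only between 22.0\% and 33.3\%. Moreover, Theorem~\ref{ThmRounds} does not exclude subpolynomial overhead at higher noise when the number of rounds is unrestricted.

\end{document}
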